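# A short proof of the central limit theorem for weighted Diophantine approximants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björklund and Gorodnik proved a central limit theorem for the number of solutions of a weighted system of Diophantine inequalities, using effective equidistribution of all orders and the method of cumulants. We give a short proof of their theorem. Up to a small error in $L^2$, the counting function is a lacunary Fourier series in the first row of the matrix, so the classical product argument of Salem and Zygmund applies. We use no rate of mixing and no moment of the counting function beyond the second.

## 1. Introduction

Fix integers $m,n\ge1$ and put $d=m+n$. Fix a norm $\|\cdot\|$ on $\mathbb R^n$, and positive numbers $\vartheta_1,\dots,\vartheta_m$ and $w_1,\dots,w_m$ with $w_1+\dots+w_m=n$. Write $\rho_i(q)=\vartheta_i\|q\|^{-w_i}$. For a real $m\times n$ matrix $u$, let
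$$
\Delta_T(u)=\#\{(p,q)\in\mathbb Z^m\times\mathbb Z^n:\ 0<\|q\|<T,\ \ |p_i+(uq)_i|<\rho_i(q)\text{ for all }i\}.
$$
This depends only on $u$ modulo $1$. We take $u$ uniformly distributed on the torus $\mathbb T^{m\times n}$, and $\mathbb P$, $\mathbb E$, $\langle\cdot,\cdot\rangle$, $\|\cdot\|_2$ refer to this distribution. Put
$$
C_0=2^m\vartheta_1\cdots\vartheta_m,\qquad \omega=\int_{S^{n-1}}\|z\|^{-n}dz=n\operatorname{vol}\{\|y\|\le1\},
$$
$$
C=C_0\,\omega,\qquad \sigma^2=2C\Big(\frac{2\zeta(d-1)}{\zeta(d)}-1\Big).
$$

**Theorem.** *If $d\ge3$, then for every $\xi\in\mathbb R$,*
$$
\lim_{T\to\infty}\mathbb P\Big(\frac{\Delta_T-C\log T}{\sqrt{\log T}}<\xi\Big)=\frac1{\sqrt{2\pi\sigma^2}}\int_{-\infty}^{\xi}e^{-x^2/2\sigma^2}dx .
$$

For $m\ge2$ this is the main theorem of Björklund and Gorodnik [BG, Theorem 1.2], with the same constants.

When $n=1$ and $\|q\|=|q|$, counting only $q>0$ halves $\Delta_T$. This gives [BG, Theorem 1.1], with variance $\sigma^2/4=C_0(2\zeta(m)/\zeta(m+1)-1)$. (The arXiv version prints twice this value in that special case.)

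### Previous work

Schmidt [Sch] proved the almost sure asymptotics of such counting functions. Dolgopyat, Fayad and Vinogradov [DFV] proved a central limit theorem for equal weights and $d\ge3$ by a martingale-type method. They use the fact that, for equal weights, the torus is a full unstable leaf of a diagonal flow on the space of lattices. This fails for unequal weights.

The proof in [BG] for general weights has four main parts:

- effective equidistribution of every order, derived from exponential mixing and quantitative non-divergence;
- a combinatorial estimate for cumulants of every order;
- bounds on the escape of mass;
- smoothing and truncation with five coupled parameters.

To my knowledge this is the only method previously known for general weights. The later extensions [AG], [ADG] and [Li] all follow it.

### What is new

The new contribution is the proof, which treats all weights and all $d\ge3$ at once.

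The solutions with $\|q\|\approx Q$ contribute a function that oscillates at frequency about $Q^{1+w_1}$ in the first row of $u$. We cut the range of $q$ into long blocks and project each block onto its own band of frequencies. Every product of distinct projected blocks then has mean *exactly* zero. This replaces all estimates on higher correlations and cumulants. What remains is a weak law of large numbers for the squares of the blocks. That needs only qualitative equidistribution, which we prove in Section 3.

The product argument in Section 4 is due to Salem and Zygmund [SZ]. Separation of frequencies is a familiar tool for toral automorphisms; see for example [CLR]. The description of the blocks by lattices is the one used in [DFV] and [BG].

### Results quoted

Let $G=\mathrm{SL}_d(\mathbb R)$. Let $\mathcal X=G/\mathrm{SL}_d(\mathbb Z)$ be the space of unimodular lattices in $\mathbb R^d$, with invariant probability measure $\mu$. We use three classical facts.

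1. **Mahler's criterion** (see [BM]). The set $\mathcal K_\varepsilon$ of lattices in $\mathcal X$ with no nonzero vector of sup norm less than $\varepsilon$ is compact.

2. **Mixing** (Howe–Moore [HM]; see [BM]). If $\phi\in L^\infty(\mu)$ and $\psi\in L^1(\mu)$, then $\int\phi(gx)\psi(x)\,d\mu(x)\to\mu(\phi)\mu(\psi)$ as $g\to\infty$ in $G$.

3. **The formulas of Siegel [Si] and Rogers [R].** Let $d\ge3$, let $\chi$ be the indicator function of a bounded symmetric Borel set in $\mathbb R^d$, and put $\hat\chi(\Lambda)=\sum_{z\in\Lambda\setminus\{0\}}\chi(z)$. Then
$$
\mu(\hat\chi)=\int\chi,\qquad \mu(\hat\chi^2)=\Big(\int\chi\Big)^2+2\sum_{(\alpha,\beta)=1}\int\chi(\alpha z)\chi(\beta z)\,dz .
$$

Sums over $(\alpha,\beta)=1$ run over ordered pairs of coprime positive integers. From now on $d\ge3$. Implied constants depend only on $m,n,\vartheta_i,w_i$ and the norm, unless a subscript says otherwise.

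Partial summation from $\#\{q\in\mathbb Z^n:\|q\|<T\}=\omega T^n/n+O(T^{n-1})$, valid for $T\ge 1$, gives
$$
\sum_{S\le\|q\|<T}\|q\|^{-n}=\omega\log(T/S)+O(1/S)\qquad(0<S\le T).\tag{1}
$$
Only finitely many $q$ have $\|q\|<1$, so this sum is also $O(1+\log(T/S))$.

## 2. Second moments on the torus

For $q\in\mathbb Z^n\setminus\{0\}$, let $f_q(u)$ be the number of $p\in\mathbb Z^m$ with $|p_i+(uq)_i|<\rho_i(q)$ for all $i$. Put $\Delta_{S,T}=\sum_{S\le\|q\|<T}f_q$.

The vector $uq$ is uniformly distributed on $\mathbb T^m$. With $e(x)=e^{2\pi ix}$, we therefore have the orthogonal expansion
$$
f_q(u)=\sum_{k\in\mathbb Z^m}c_q(k)\,e(k\cdot uq),
$$
where
$$
c_q(k)=\prod_{i=1}^m s(\rho_i(q),k_i),\qquad s(\rho,l)=\int_{-\rho}^{\rho}e(-lx)\,dx .
$$
In particular $\mathbb Ef_q=C_0\|q\|^{-n}$. Since $|s(\rho,l)|\le\min(2\rho,1/|l|)$, every integer $\alpha\ge1$ satisfies
$$
\sum_{l\ne0}s(\rho,\alpha l)^2\le2\int_0^\infty\min\Big(2\rho,\frac1{\alpha x}\Big)^2dx=\frac{8\rho}{\alpha}.\tag{2}
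$$

Consider any family of functions of the form
$$
g_q(u)=\sum_{k\ne0}\gamma_q(k)\,e(k\cdot uq),\qquad|\gamma_q(k)|\le|c_q(k)|.\tag{3}
$$
The character $e(k\cdot uq)$ has frequency matrix $kq^{\mathsf T}$. Hence $g_q\perp g_{q'}$ unless $q$ and $q'$ are parallel. A parallel pair can be written uniquely as $(q,q')=(\alpha r,\pm\beta r)$, with $\alpha,\beta$ coprime positive integers and $r\in\mathbb Z^n\setminus\{0\}$. Therefore
$$
\Big\|\sum_{S\le\|q\|<T}g_q\Big\|_2^2=\sum_{(\alpha,\beta)=1}V_{\alpha,\beta},\qquad V_{\alpha,\beta}=\sum_\pm\sum_r\langle g_{\alpha r},g_{\pm\beta r}\rangle,\tag{4}
$$
where $r$ runs over $S/\min(\alpha,\beta)\le\|r\|<T/\max(\alpha,\beta)$.

Put $\eta=\frac12\min(1,w_1,\dots,w_m)$.

**Lemma 1.** *Let $S\ge1$ and $T\ge eS$. For any family (3),*
$$
|V_{\alpha,\beta}|\ll(\alpha\beta)^{-1-\eta}\log(T/S).\tag{5}
$$
*Consequently, for every $R\ge1$,*
$$
\Big\|\sum_{S\le\|q\|<T}g_q\Big\|_2^2\ll R^2\sum_{S\le\|q\|<T}\|g_q\|_2^2+R^{-\eta}\log(T/S).\tag{6}
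$$

*Proof.* The characters $e(k\cdot u\alpha r)$ and $e(\pm k'\cdot u\beta r)$ agree exactly when $k=\beta z$ and $k'=\pm\alpha z$ for some $z\in\mathbb Z^m$. Thus
$$
|\langle g_{\alpha r},g_{\pm\beta r}\rangle|\le\sum_{z\ne0}\ \prod_{i=1}^m\big|s(\rho_i(\alpha r),\beta z_i)\,s(\rho_i(\beta r),\alpha z_i)\big| .
$$
Split this sum according to the nonempty set $I=\{i:z_i\ne0\}$. Each part factors over the coordinates.

- An index $i\in I$ contributes at most $8\rho_i(r)(\alpha\beta)^{-(1+w_i)/2}$, by Cauchy–Schwarz and (2).
- An index $i\notin I$ contributes $4\rho_i(r)^2(\alpha\beta)^{-w_i}\ll\rho_i(r)(\alpha\beta)^{-w_i}$.

The product is $O(\|r\|^{-n}(\alpha\beta)^{-\nu/2})$, where $\nu=n+|I|+\sum_{i\notin I}w_i$. If $I$ contains every index, then $\nu=d\ge3$. Otherwise $\nu\ge2+\min_iw_i$. In both cases $\nu/2\ge1+\eta$, and summing over $r$ gives (5).

Cauchy–Schwarz also gives $|V_{\alpha,\beta}|\le2\sum_{S\le\|q\|<T}\|g_q\|_2^2$. Use this bound when $\alpha,\beta\le R$, and (5) otherwise. This proves (6). ∎

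**Lemma 2.** *We have $\operatorname{Var}\Delta_{1,T}\sim\sigma^2\log T$ as $T\to\infty$. Moreover, for fixed $L\ge1$,*
$$
\lim_{S\to\infty}\mathbb E\,\Delta_{S,e^LS}^2=(CL)^2+2C\sum_{(\alpha,\beta)=1}\frac{(L-|\log(\alpha/\beta)|)_+}{\max(\alpha,\beta)^d}.\tag{7}
$$

*Proof.* Apply (4) to $g_q=f_q-\mathbb Ef_q$, noting that $g_{-q}=g_q$. Fix coprime $\alpha,\beta$ and put $M=\max(\alpha,\beta)$.

Suppose $r$ is so large that $2\rho_i(r)<1/(\alpha\beta)$ for all $i$. Then $f_{\alpha r}f_{\beta r}$ is the indicator of the event that each $(ur)_i$ lies within $\rho_i(r)\alpha^{-1-w_i}$ of $\frac1\alpha\mathbb Z$ and within $\rho_i(r)\beta^{-1-w_i}$ of $\frac1\beta\mathbb Z$. A point of $\frac1\alpha\mathbb Z$ and a point of $\frac1\beta\mathbb Z$ are either the same integer or at least $1/(\alpha\beta)$ apart. So the event says exactly that each $(ur)_i$ lies within $\rho_i(r)M^{-1-w_i}$ of $\mathbb Z$. Its probability is $C_0M^{-d}\|r\|^{-n}$.

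It follows that, for all $r\neq0$,
$$
\langle g_{\alpha r},g_{\pm\beta r}\rangle=C_0M^{-d}\|r\|^{-n}+O_{\alpha,\beta}(\|r\|^{-2n}).
$$
Summing with (1), we get for $S\geq 1$
$$
V_{\alpha,\beta}=2CM^{-d}\big(\log(T/S)-|\log(\alpha/\beta)|\big)_++O_{\alpha,\beta}(1/S).
$$
By (5) we may pass to the limit term by term in (4). Since $\mathbb E\Delta_{S,e^LS}\to CL$, this gives (7). It also gives
$$
\frac{\operatorname{Var}\Delta_{1,T}}{\log T}\to2C\sum_{(\alpha,\beta)=1}\max(\alpha,\beta)^{-d}=\frac{2C}{\zeta(d)}\sum_{M\ge1}\frac{2M-1}{M^d}=\sigma^2.\qquad∎
$$

## 3. A weak law of large numbers

For a real $m\times n$ matrix $v$, put $h(v)=\begin{pmatrix}I_m&v\\0&I_n\end{pmatrix}$. Let
$$
\Lambda_u=h(u)\mathbb Z^d,\qquad a_t=\operatorname{diag}(e^{w_1t},\dots,e^{w_mt},e^{-t},\dots,e^{-t}).
$$
The lattice $\Lambda_u$ depends only on $u$ modulo $1$.

The next lemma is a special case of a theorem of Kleinbock and Weiss [KW]. We prove it using Margulis's thickening argument and the factorization of $a_t$ from [KM]. On the full torus, the non-divergence estimate needed in [KM] reduces to a union bound.

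**Lemma 3.** *As $t\to\infty$, $\mathbb E\,\phi(a_t\Lambda_u)\to\mu(\phi)$ for every bounded Borel function $\phi$ on $\mathcal X$ that is continuous $\mu$-almost everywhere.*

*Proof.* Since $\mu$ is a probability measure, by the portmanteau theorem it suffices to treat $\phi\in C_c(\mathcal X)$. Put
$$
b_\tau=\operatorname{diag}(e^{n\tau}I_m,e^{-m\tau}I_n),\qquad A_\tau(x)=\int_{[0,1]^{m\times n}}\phi(b_\tau h(v)x)\,dv .
$$

We first show that $A_\tau\to\mu(\phi)$ uniformly on compact sets as $\tau\to\infty$. Let $G^-$ be the block lower triangular subgroup of $G$. For $\tau\geq0$, the map $g_0\mapsto b_\tau g_0b_{-\tau}$ on $G^-$ fixes the diagonal blocks and shrinks the lower left block. So, given $\delta>0$, uniform continuity provides a neighbourhood $W$ of the identity in $G^-$ such that
$$
|\phi(b_\tau g_0y)-\phi(b_\tau y)|\le\delta\qquad(g_0\in W,\ y\in\mathcal X,\ \tau\ge0).
$$
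Choose $g_0\in W$ at random with a smooth density, and independently choose $v$ uniformly in $[0,1]^{m\times n}$. The map $(g_0,v)\mapsto g_0h(v)$ is a diffeomorphism onto an open subset of $G$. Hence $g=g_0h(v)$ has a density $F\in L^1(G)$, and $A_\tau$ is everywhere within $\delta$ of
$$
B_\tau(x)=\int_GF(g)\,\phi(b_\tau gx)\,dg .
$$
For fixed $x$ the law of $gx$ is absolutely continuous with respect to $\mu$, so $B_\tau(x)\to\mu(\phi)$ by mixing. The functions $B_\tau$ are equicontinuous, because
$$
|B_\tau(g'x)-B_\tau(x)|\le\|\phi\|_\infty\,\|F(\cdot\,g'^{-1})-F\|_{L^1(G)} .
$$
So $B_\tau\to\mu(\phi)$ uniformly on compact sets. As $\delta$ was arbitrary, the same holds for $A_\tau$.

Now fix $\tau$ and write $a_t=b_\tau D$. Then $D=\operatorname{diag}(D_1,\dots,D_m,Q^{-1},\dots,Q^{-1})$ with $\prod_iD_i=Q^n$, and all $D_i\ge1$ once $t$ is large. For each $v$ we have $h(v)D\Lambda_u=D\Lambda_{u+v'}$ with $v'$ independent of $u$. This lattice has the same law as $D\Lambda_u$, so
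$$
\mathbb E\,\phi(a_t\Lambda_u)=\mathbb E\,A_\tau(D\Lambda_u).
$$
Let $0<\varepsilon<1$. If $D\Lambda_u\notin\mathcal K_\varepsilon$, then some $q\in\mathbb Z^n$ with $0<|q|_\infty<\varepsilon Q$ satisfies $\operatorname{dist}((uq)_i,\mathbb Z)<\varepsilon/D_i$ for all $i$. There are at most $(3\varepsilon Q)^n$ candidates $q$, and each succeeds with probability at most $(2\varepsilon)^mQ^{-n}$. Hence
$$
\limsup_{t\to\infty}|\mathbb E\,\phi(a_t\Lambda_u)-\mu(\phi)|\le\sup_{\mathcal K_\varepsilon}|A_\tau-\mu(\phi)|+2(3\varepsilon)^d\|\phi\|_\infty .
$$
Let $\tau\to\infty$ and then $\varepsilon\to0$. ∎

**Corollary 4.** *If $L>0$ and $\Psi$ is bounded and continuous on $\mathcal X$, then*
$$
\lim_{N\to\infty}\mathbb E\Big|\frac1N\sum_{j=0}^{N-1}\Psi(a_{jL}\Lambda_u)-\mu(\Psi)\Big|=0 .
$$

*Proof.* Put $\Psi_J=\frac1J\sum_{l=0}^{J-1}\Psi\circ a_{lL}$. Replacing $\Psi$ by $\Psi_J$ changes the average by at most $2J\|\Psi\|_\infty/N$. By the triangle inequality and Lemma 3, the upper limit is therefore at most $\mu(|\Psi_J-\mu(\Psi)|)$. By mixing, the $\mu$-variance of $\Psi_J$ tends to $0$ as $J\to\infty$. ∎

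## 4. Proof of the Theorem

Fix an integer $L\ge2$, which will tend to infinity only at the very end. Put $a=a_L$ and $\lambda=e^{(1+w_1)L}>7$. For $j\ge0$ define the blocks and their normalized sum by
$$
X_j=\Delta_{e^{jL},\,e^{(j+1)L}},\qquad W_N=\frac1{\sqrt{NL}}\sum_{j<N}(X_j-\mathbb EX_j).
$$
By Lemma 2, $\|W_N\|_2\to\sigma$.

### Step 1. Approximating the blocks by bounded functions

We have $X_j=\hat\chi(a^j\Lambda_u)$, where $\chi$ is the indicator of
$$
\Omega=\{(x,y)\in\mathbb R^m\times\mathbb R^n:\ 1\le\|y\|<e^L,\ |x_i|<\rho_i(y)\text{ for all }i\}.
$$
Integrating first in $x$ and then in $y$ gives
$$
\int\chi=CL,\qquad\int\chi(\alpha z)\chi(\beta z)\,dz=C\,\frac{(L-|\log(\alpha/\beta)|)_+}{\max(\alpha,\beta)^d}.
$$
Comparing Rogers's formula with (7), we see that $\mathbb EX_j^2\to\mu(\hat\chi^2)<\infty$.

Choose a real $\phi\in C_c(\mathcal X)$ with $\mu((\hat\chi-\phi)^2)\le1$. The function $\hat\chi$ is bounded on compact sets. It is continuous at every lattice that misses the null set $\partial\Omega$, hence almost everywhere by Siegel's formula. So Lemma 3 applies to $\hat\chi\phi$ and to $\phi^2$. Expanding the square, we obtain
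$$
\lim_{j\to\infty}\|X_j-\phi(a^j\Lambda_u)\|_2^2=\mu((\hat\chi-\phi)^2)\le1.\tag{8}
$$

### Step 2. Separating the frequencies

Choose a smooth even function $\kappa:\mathbb R^n\to[0,1]$ that is supported in $\{2\le\|y\|\le\lambda\}$ and equals $1$ on $\{3\le\|y\|\le\lambda/2\}$. Write $\kappa(y)=\int K(v)e(y\cdot v)\,dv$, with $K$ real and integrable.

For $v\in\mathbb R^n$, let $\tilde v$ be the $m\times n$ matrix with first row $v$ and other rows zero. Define operators on $L^2(\mathbb T^{m\times n})$ by
$$
P_jF(u)=\int_{\mathbb R^n}K(v)\,F(u+\lambda^{-j}\tilde v)\,dv .
$$
If the frequency matrix of a character has first row $y$, then $P_j$ multiplies that character by $\kappa(\lambda^{-j}y)$. This factor vanishes outside the band
$$
2\lambda^j\le\|y\|\le\lambda^{j+1}.\tag{9}
$$
These bands are disjoint, so the $P_j$ are contractions with mutually orthogonal ranges.

Let $Y_j$ be the image under $P_j$ of the function $u\mapsto\phi(a^j\Lambda_u)$. It has two key properties.

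First, since $a^jh(\lambda^{-j}\tilde v)=h(\tilde v)a^j$,
$$
Y_j=\psi(a^j\Lambda_u),\qquad\text{where }\ \psi(x)=\int K(v)\,\phi(h(\tilde v)x)\,dv.\tag{10}
$$
The function $\psi$ is real, bounded, continuous and independent of $j$.

Second,
$$
\mathbb E\,[Y_{j_1}\cdots Y_{j_r}]=0\qquad(r\ge1,\ \ 0\le j_1<\dots<j_r).\tag{11}
$$
Indeed, with the other rows fixed, $Y_j$ is a trigonometric polynomial in the first row of $u$, with frequencies in the band (9). Every frequency of the product therefore has norm at least $2\lambda^{j_r}-\sum_{l=1}^{j_r}\lambda^l>0$.

### Step 3. The approximation error

Put $W_N'=(NL)^{-1/2}\sum_{j<N}Y_j$. We claim that
$$
\limsup_{N\to\infty}\|W_N-W_N'\|_2\ll L^{-\eta/8}.\tag{12}
$$

By orthogonality and (8),
$$
\limsup_{N\to\infty}\frac1N\Big\|\sum_{j<N}(P_jX_j-Y_j)\Big\|_2^2\le\limsup_{N\to\infty}\frac1N\sum_{j<N}\|X_j-\phi(a^j\Lambda_u)\|_2^2\le1.\tag{13}
$$

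It remains to compare $X_j-\mathbb EX_j$ with $P_jX_j$. For $q$ in the $j$-th block, that is, for $\lambda^j\le\|q\|^{1+w_1}<\lambda^{j+1}$, put
$$
g_q=f_q-\mathbb Ef_q-P_jf_q .
$$
This family has the form (3), with $\gamma_q(k)=(1-\kappa(\lambda^{-j}k_1q))\,c_q(k)$. The coefficient $\gamma_q(k)$ vanishes unless
$$
|k_1|<\frac{3\lambda^j}{\|q\|}\qquad\text{or}\qquad|k_1|>\frac{\lambda^{j+1}}{2\|q\|}.
$$
Bound $|s(\rho_1(q),k_1)|$ by $2\rho_1(q)$ in the first range and by $1/|k_1|$ in the second. For $i\ge2$, (2) gives $\sum_{l\in\mathbb Z}s(\rho_i(q),l)^2\ll\rho_i(q)$. Therefore
$$
\begin{aligned}
\|g_q\|_2^2&\ll\Big(\rho_1(q)^2\Big(1+\frac{\lambda^j}{\|q\|}\Big)+\frac{\|q\|}{\lambda^{j+1}}\Big)\prod_{i\ge2}\rho_i(q)\\
&\ll\|q\|^{-n}\Big(\frac1{\|q\|^{w_1}}+\frac{\lambda^j}{\|q\|^{1+w_1}}+\frac{\|q\|^{1+w_1}}{\lambda^{j+1}}\Big).
\end{aligned}
$$
Split the block into the shells $e^{jL+l}\le\|q\|<e^{jL+l+1}$, for $0\le l<L$. On the $l$-th shell the last bracket is $O(e^{-w_1l}+e^{-(L-l)})$, and $\sum\|q\|^{-n}=O(1)$. So the sum of $\|g_q\|_2^2$ over a whole block is $O(1)$, uniformly in $j$ and $L$.

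Now (6), with $S=1$, $T=e^{NL}$ and $R=L^{1/4}$, gives
$$
\Big\|\sum_{j<N}(X_j-\mathbb EX_j-P_jX_j)\Big\|_2^2\ll NL^{1/2}+NL^{1-\eta/4}\ll NL^{1-\eta/4}.
$$
Together with (13), this proves (12).

### Step 4. The Salem–Zygmund argument

Put $\sigma_L=(\mu(\psi^2)/L)^{1/2}$. By (10) and Corollary 4,
$$
\frac1{NL}\sum_{j<N}Y_j^2\to\sigma_L^2\quad\text{in }L^1.\tag{14}
$$
Fix $t\in\mathbb R$, and put $y_j=tY_j/\sqrt{NL}$ and $\Pi_N=\prod_{j<N}(1+iy_j)$. Expanding the product and using (11) gives $\mathbb E\,\Pi_N=1$.

Since $\psi$ is bounded, $y_j=O_{L,t}(N^{-1/2})$. Hence $|\Pi_N|\le\exp(\frac12\sum y_j^2)=O_{L,t}(1)$. The expansion $e^{iy}=(1+iy)\exp(-y^2/2+O(|y|^3))$ for small real $y$ gives
$$
e^{itW_N'}=\Pi_N\exp\Big(-\frac12\sum_{j<N}y_j^2+O_{L,t}(N^{-1/2})\Big).
$$
By (14), the last factor tends in $L^1$ to the constant $e^{-\sigma_L^2t^2/2}$. As $\Pi_N$ is bounded and has mean $1$,
$$
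\mathbb E\,e^{itW_N'}\to e^{-\sigma_L^2t^2/2}.\tag{15}
$$

### Step 5. Conclusion

By (11) and (14), $\|W_N'\|_2\to\sigma_L$. Since $\|W_N\|_2\to\sigma$, (12) shows that $|\sigma_L-\sigma|\ll L^{-\eta/8}$.

Let $Z_T=(\Delta_T-C\log T)/\sqrt{\log T}$ and $N=\lfloor(\log T)/L\rfloor$. By (1), the nonnegative function $\Delta_T-\sum_{j<N}X_j$ has mean $O(L)$, and $\sum_{j<N}\mathbb EX_j=C\log T+O(L)$. Also $NL/\log T\to1$. Hence $\mathbb E|Z_T-W_N|\to0$ as $T\to\infty$.

Combining this with (12) and (15), we obtain
$$
\limsup_{T\to\infty}\big|\mathbb E\,e^{itZ_T}-e^{-\sigma^2t^2/2}\big|\ll|t|\,L^{-\eta/8}+\big|e^{-\sigma_L^2t^2/2}-e^{-\sigma^2t^2/2}\big| .
$$
The left side does not depend on $L$, and the right side tends to $0$ as $L\to\infty$. By Lévy's continuity theorem, $Z_T$ converges in distribution to the centred normal law of variance $\sigma^2$. Since $\sigma>0$, the distribution functions converge at every $\xi$. ∎
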